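\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\ta}{\mathsf{t}}
\newcommand{\mm}{\mathsf{u}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\da}{\dashrightarrow}
\newcommand{\Cour}[1]{[\![#1]\!]}

\theoremstyle{definition}
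\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thmn}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{A Short Proof of the Classification of\\ Dirac Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drinfeld described the homogeneous spaces of a Poisson Lie group by Lagrangian
subalgebras of its double. Robinson extended this to the Dirac Lie groups of
Li-Bland and Meinrenken: if the group has Dirac Manin triple
$(\fd,\fg,\fh)_\beta$, its homogeneous spaces over $H/K$ correspond to the
$K$-invariant coisotropic subalgebras $\fc\subset\fd$ with $\fc\cap\fh=\fk$.

We give a short proof of Robinson's theorem. A Dirac action on a Courant
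algebroid $\bP\to H/K$ determines a Dirac structure in the product of $\bP$
with a fixed quadratic Lie algebra. The action is homogeneous exactly when this
Dirac structure is the graph of a surjection onto $\bP$, and that surjection
yields both $\fc$ and the isomorphism with the normal form. No pullback to $H$
and no reduction by $K$ is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Poisson Geometry, Drinfeld's Theorems}

Poisson Lie groups go back to Drinfeld's 1983 paper \cite{Dr83}, which attaches
to such a group $H$ a Manin triple $(\fd,\fg,\fh)$. Ten years later he showed
\cite{Dr93} that the Poisson structures on $H/K$ for which the $H$-action is
Poisson correspond to the $K$-invariant Lagrangian subalgebras of $\fd$ meeting
$\fh$ in $\fk=\mathrm{Lie}(K)$. Two geometric explanations followed. Lu
\cite{Lu} recognized these subalgebras as the isotropy algebras of a Lie
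algebroid over $H/K$. Liu, Weinstein and Xu \cite{LWX2} obtained them by pulling
the Poisson structure back to a Dirac structure on $H$.

\subsection{Dirac Lie Groups, Earlier Proofs}

Dirac geometry \cite{Cou,LWX} replaces a Poisson structure by a Courant
algebroid together with an involutive Lagrangian subbundle. Li-Bland and
Meinrenken \cite{LM} defined Dirac Lie groups $(H,\bA,E)$ in this setting and
classified them by $H$-equivariant Dirac Manin triples $(\fd,\fg,\fh)_\beta$.
Robinson \cite{Rob} then introduced their homogeneous spaces: these are the
modules $(\bP,L)$ over $H/K$ for which the group $\bA/E$ is transitive on
$\bP/L$. (Jotz \cite{Jotz} uses the same name for a different notion.) He
classified them by coisotropic subalgebras $\fc\subset\fd$. The new difficulty,
compared with the Poisson case, is that the Courant algebroid $\bP$ is itself
unknown and has to be recovered from $\fc$.

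We know of two proofs. Robinson first classifies the modules of linear, vacant
and metrized groupoids. He then pulls $\bP$ back to $H$, studies the quadratic
Lie algebra of invariant sections and its map to $\fd$, and returns to $H/K$ by
a reduction in stages. Meinrenken \cite{Mein} enlarges $\bP$ to an equivariant
Courant algebroid $\widehat\bP$, and constructs a map $\widehat\bP\to\fd$
compatible with brackets and metrics. With these he classifies all Dirac actions
over $H/K$ by equivariant Manin pairs mapping to $\fd$, recovering $\bP$ through
a reduction by $K$ \cite[Theorems B, C, D]{Mein}. Robinson's theorem is then
deduced as a special case \cite[Theorem 5.9]{Mein}.

\subsection{Partial Actions, Results}

Our aim is a direct proof of the full statement. Neither $H$ nor $K$ need be
connected, and $\beta$ may be degenerate.

\begin{thmn}[Robinson]
Let $(H,\bA,E)$ be the Dirac Lie group with triple $(\fd,\fg,\fh)_\beta$, and let
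$K\subset H$ be a closed subgroup. The isomorphism classes of Dirac homogeneous
spaces $(H/K,\bP,L)$ are in bijection with the $K$-invariant
$\beta$-coisotropic subalgebras $\fc\subset\fd$ satisfying $\fc\cap\fh=\fk$.
\end{thmn}

The idea is as follows. The triple determines a quadratic Lie algebra
$\fq\supset\fg$, and the elements of $\bA$ can be written as classes
$[h,\zeta,\zeta']$ with $h\in H$ and $\zeta,\zeta'\in\fq$. Given a module with
moment map $\mm$, we let $\bA$ act on $L$ and keep a record of $\zeta$:
\[
 S=\big\{\big([h,\zeta,\mm(x)]\circ x,\ \zeta\big)\ \big|\ x\in L\big\}
 \ \subset\ \bP\times\bar\fq .
\]
This is always a Dirac structure, and homogeneity says that it projects onto
$\bP$. Being Lagrangian, it is then the graph of an isomorphism
$W/W^\perp\to\bP$, for a subbundle $W\subset H/K\times\fq$. Its involutivity
expresses the bracket of $\bP$ in terms of a ``partial action'' of $\fq$ defined
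on $W$. The partial action, finally, is equivalent to $\fc$. Thus the
isomorphism with the normal form is written down at the outset. The intermediate
classifications, the auxiliary Courant algebroids and Manin pairs attached to
$\bP$, their maps to $\fd$, and the reduction by $K$ all drop out. One also sees
that the isomorphism is unique.

Beyond the elementary properties of Courant algebroids, we quote only the
construction of $(\bA,E)$ from its triple \cite{LM}, to which the statement of
the theorem refers. No result of \cite{Rob} or \cite{Mein} is used, but several
ideas are borrowed. The normal form is Robinson's: $W$ is his bundle $D_1$ with
the cotangent directions removed. Finding $\fc$ as an isotropy algebra is Lu's
idea, carried over to Dirac actions in \cite{Mein}. For Poisson and
quasi-Poisson actions, a Dirac structure of the same kind as $S$ in
$\bT M\times\fd$ is due to Bursztyn, Crainic and \v{S}evera \cite{BCS}. The
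bracket on $W/W^\perp$ extends that of the action Courant algebroids of
\cite{LM09}, and a similar correction term underlies Li-Bland's pseudo-Dirac
structures \cite{LB}. What we add is the use of $S$ to present the unknown
Courant algebroid.

Section \ref{sec:prelim} fixes definitions, Section \ref{sec:partial} introduces
partial actions, and Section \ref{sec:hom} proves the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Courant Algebroids}

A \emph{metric} is a non-degenerate symmetric bilinear form, and a bar reverses
its sign. A subspace $U$ is \emph{coisotropic} if $U^\perp\subset U$ and
\emph{Lagrangian} if $U^\perp=U$. A \emph{Courant algebroid} is a vector bundle
$\bP\to M$ with a metric, an anchor $\an\colon\bP\to TM$, and a bracket on
sections, such that each $\Cour{y,\cdot}$ is a derivation of the bracket and
\begin{equation}\label{eq:axioms}
\begin{split}
 \an(y_1)\la y_2,y_3\ra&=\la\Cour{y_1,y_2},y_3\ra+\la y_2,\Cour{y_1,y_3}\ra,\\
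 \Cour{y_1,y_2}+\Cour{y_2,y_1}&=\an^*\dd\la y_1,y_2\ra .
\end{split}
\end{equation}
One has $\an\circ\an^*=0$, that is, $\ker\an$ is coisotropic. The basic examples
are $\bT M=TM\oplus T^*M$ and, over a point, the quadratic Lie algebras $\fn$.
For $y_i\in\Gamma(\bP)$ and $\sigma_i\in C^\infty(M,\fn)$, the product Courant
algebroids $\bP\times\fn$ (upper sign) and $\bP\times\bar\fn$ (lower sign) have
bracket
\begin{equation}\label{eq:product}
 \Cour{(y_1,\sigma_1),(y_2,\sigma_2)}=
 \big(\Cour{y_1,y_2}\pm\an^*\la\dd\sigma_1,\sigma_2\ra,\
 [\sigma_1,\sigma_2]_\fn+\an(y_1)\sigma_2-\an(y_2)\sigma_1\big).
\end{equation}
With vector fields $y_i$ and no $\an^*$ term, the same formula defines the
product Lie algebroid $TM\times\fn$, for any Lie algebra $\fn$.

A subbundle $R\subset\bP|_Z$ along a submanifold $Z$ is \emph{involutive} if the
sections of $\bP$ that restrict to sections of $R$ are closed under the bracket.
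It is a \emph{Dirac structure along $Z$} if, in addition, it is Lagrangian and
$\an(R)\subset TZ$. When $Z$ is not mentioned it is all of $M$. A
\emph{Courant morphism} $\bP\da\bP'$ over $\Phi\colon M\to M'$ is a Dirac
structure in $\bP'\times\bar\bP$ along the graph of $\Phi$, regarded as a
relation. Related sections have related brackets. Given Dirac structures
$L\subset\bP$ and $L'\subset\bP'$, the morphism is a \emph{Dirac morphism} if, for
all $m$, each element of $L'_{\Phi(m)}$ is related to exactly one element of
$L_m$.

\subsection{Dirac Lie Groups}

An \emph{$H$-equivariant Dirac Manin triple} $(\fd,\fg,\fh)_\beta$ consists of a
Lie algebra $\fd$, complementary subalgebras $\fg$ and $\fh=\mathrm{Lie}(H)$, an
action $\Ad$ of $H$ on $\fd$ by automorphisms, and an element $\beta\in S^2\fd$
invariant under $\fd$ and $H$. The action extends the adjoint action on $\fh$
and differentiates to the bracket with $\fh$. The subalgebra $\fg$ is required
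to be \emph{$\beta$-coisotropic}, meaning $\beta^\sharp(\ann\fg)\subset\fg$.

In \cite[Section 3.2]{LM} the triple is assigned a quadratic Lie algebra $\fq$,
containing $\fg$ as a Lagrangian subalgebra, and a homomorphism
\[
 f\colon\fq\to\fd,\qquad f|_\fg=\mathrm{id},\qquad f\circ f^*=-\beta^\sharp .
\]
(To save signs later, our $\fq$ is the $\bar\fq$ of \cite{LM,Rob}.) For any
subspace $\fc\subset\fd$ we have $f^{-1}(\fc)^\perp=f^*(\ann\fc)$, so
\begin{equation}\label{eq:coiso}
 f^{-1}(\fc)\text{ is coisotropic}\iff\fc\text{ is $\beta$-coisotropic}.
\end{equation}
Put $\fr=f^{-1}(\fh)$. Then $\fq=\fg\oplus\fr=\fg\oplus\fr^\perp$, and we let
$\kappa\colon\fq\to\fg$ be the projection along $\fr^\perp$. Define a vector
bundle over $H$, with a map $\an\colon V\to TH$, by
\begin{equation}\label{eq:V}
\begin{split}
 V&=\{(h,\zeta,\zeta')\in H\times\fq\times\bar\fq\ |\
       \eta:=f(\zeta)-\Ad_hf(\zeta')\in\fh\},\\
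 \an(h,\zeta,\zeta')&=\tfrac{\dd}{\dd t}\big|_{0}\exp(-t\eta)\,h .
\end{split}
\end{equation}
It is a groupoid over $\fq$, with
$(h,\zeta,\zeta')\circ(h',\zeta',\zeta'')=(hh',\zeta,\zeta'')$.

\begin{thm}[{\cite[Section 3.3]{LM}}]\label{thm:LM}
Give $\bT H\times\fq\times\bar\fq$ the product of the groupoid structure
$\bT H\rightrightarrows\fh^*$ and the pair groupoid structure over $\fq$. The sum
$C$ of $T^*H$ and the graph of $\an\colon V\to TH$ is an involutive coisotropic
subgroupoid. The Dirac Lie group with triple $(\fd,\fg,\fh)_\beta$ is
$\bA=C/C^\perp\rightrightarrows\fg$, with the quotient Courant algebroid and
groupoid structures. Its Dirac structure $E$ is the image of
$C\cap(TH\times\fg\times\fg)$.
\end{thm}

For our purposes this may be read as the definition of $(H,\bA,E)$.

\subsection{Modules, Homogeneous Spaces}

Let $\Phi\colon H\times M\to M$ be an action. We use the generating vector
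fields $\eta_M(m)=\frac{\dd}{\dd t}\big|_0\exp(-t\eta)\,m$ for $\eta\in\fh$.

\begin{dfn}[\cite{Rob}]
A \emph{Dirac module} over $M$ is a Courant algebroid $\bP\to M$ with a Dirac
structure $L$ and a fibrewise linear groupoid action of $\bA$, whose graph is a
Dirac morphism $\Act\colon(\bA,E)\times(\bP,L)\da(\bP,L)$ over $\Phi$. We write
$\mm\colon\bP\to\fg$ for the moment map, so that $\xi\circ y$ is defined when
$\so(\xi)=\mm(y)$, and $\mm(\xi\circ y)=\ta(\xi)$. An \emph{isomorphism} is an
isomorphism of Courant algebroids over $\mathrm{id}_M$ respecting $L$, $\mm$ and
the action.
\end{dfn}

The space $E_h\circ L_m$ is isotropic and contains $L_{hm}$, so
\begin{equation}\label{eq:EL}
 E_h\circ L_m=L_{hm}.
\end{equation}
Hence the group $\bA/E$ acts on $\bP/L$, by
$\bar\xi\cdot\bar y=\overline{\xi\circ y}$ for composable representatives.

\begin{dfn}[\cite{Rob}]
A Dirac module over $M=H/K$ is a \emph{Dirac homogeneous space} if this action
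of $\bA/E$ on $\bP/L$ is transitive.
\end{dfn}

\section{Partial Actions}\label{sec:partial}

\subsection{The Courant Algebroid of a Partial Action}

\begin{dfn}
A \emph{partial action} of a quadratic Lie algebra $\fn$ on $M$ is a subbundle
$W\subset M\times\fn$ with a bundle map $\an\colon W\to TM$, such that
\begin{enumerate}
\item the graph $\widehat W\subset TM\times\fn$ of $\an$ is involutive, that is,
$\Gamma(W)$ is closed under
\[ [\sigma,\tau]_W=[\sigma,\tau]_\fn+\an(\sigma)\tau-\an(\tau)\sigma ;\]
\item the \emph{stabilizers} $\ker\an_m\subset W_m$ are coisotropic in $\fn$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{prop:PW}
\begin{enumerate}
\item[(a)] Let $W$ be a partial action. Then $\bP_W=W/W^\perp$, with the induced
metric and anchor, is a Courant algebroid. In terms of the quotient map
$p\colon W\to\bP_W$, its bracket is
\begin{equation}\label{eq:bracket}
 \Cour{p\sigma,p\tau}=p[\sigma,\tau]_W+\an^*\la\dd\sigma,\tau\ra,
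 \qquad\sigma,\tau\in\Gamma(W).
\end{equation}
\item[(b)] Let $\bP\to M$ be a Courant algebroid, and $S\subset\bP\times\bar\fn$ a
Dirac structure which projects onto $\bP$. Then $S$ is the graph of a bundle map
$p\colon W\to\bP$, defined on a subbundle $W\subset M\times\fn$. With the map
$\an\circ p$, this subbundle is a partial action, and $p$ induces an isomorphism
of Courant algebroids $\bP_W\cong\bP$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) This is a coisotropic reduction, as in \cite{LM09}. The subbundle
$D=T^*M\oplus\widehat W$ of $\bT M\times\fn$ is involutive by
\eqref{eq:product}, and
\[
 D_m^\perp=\{(\alpha,\zeta)\in T_m^*M\times\fn\ |\
 \la\zeta,w\ra=-\alpha(\an(w))\text{ for all }w\in W_m\}.
\]
Any such $\zeta$ is orthogonal to the stabilizer, and therefore lies in it. Thus
$D^\perp\subset D$, and the anchor vanishes on $D^\perp$. By \eqref{eq:axioms},
$\Gamma(D^\perp)$ is a two-sided ideal of $\Gamma(D)$, so $D/D^\perp$ inherits a
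Courant algebroid structure. In it, the class of $\alpha\in T^*M$ is
$\an^*\alpha$. Every $\alpha$ occurs in some element of $D^\perp$, and the
elements with $\alpha=0$ form $W^\perp$. Hence $D/D^\perp=W/W^\perp$, and
\eqref{eq:product} becomes \eqref{eq:bracket}.

(b) Let $W$ be the projection of $S$ to $M\times\fn$. Since $S=S^\perp$, we have
$(y,0)\in S$ only for $y=0$, and $(0,\zeta)\in S$ exactly for $\zeta\in W^\perp$.
So $W$ is a subbundle, and $S$ is the graph of a surjection $p\colon W\to\bP$
which preserves inner products and has kernel $W^\perp$. The stabilizers
$p^{-1}(\ker\an_m)$ are coisotropic because $\ker\an_m$ is. By
\eqref{eq:product}, the involutivity of $S$ says precisely that $\Gamma(W)$ is
closed under $[\cdot,\cdot]_W$ and that \eqref{eq:bracket} holds.
\end{proof}

We write $[m,\zeta]=p(m,\zeta)$. Formula \eqref{eq:bracket} shows that
$W\mapsto\bP_W$ commutes with products and with reversing the metric.

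\subsection{The Partial Action of a Dirac Lie Group}

The bundle $V$ of \eqref{eq:V} is a partial action of $\fq\oplus\bar\fq$ on $H$.
Its graph is involutive because $C$ is. Its stabilizer at $h$ is given by
$f(\zeta)=\Ad_hf(\zeta')$, and by the invariance of $\beta$ this contains its
orthogonal space $\{(f^*\Ad_h\mu,f^*\mu)\,|\,\mu\in\fd^*\}$. Since $C$ is the
bundle $D$ of the last proof, Theorem \ref{thm:LM} says that
\[
 \bA=\bP_V,\qquad
 E=\{[h,\zeta,\zeta']\ |\ (h,\zeta,\zeta')\in V,\ \zeta,\zeta'\in\fg\},
\]
and that $V\to\bA$ is a groupoid morphism. Note that
\[
 V_h^\perp=\{(f^*\Ad_h\mu,\,f^*\mu)\ |\ \mu\in\ann\fh\},
 \qquad f^*(\ann\fh)=\fr^\perp=\ker\kappa .
\]
We record three facts.
\begin{enumerate}
\item[(A1)] The class $[e,\zeta,\zeta]$ vanishes for $\zeta\in\ker\kappa$, so it
is the unit at $\kappa(\zeta)\in\fg$. Hence $[h,\zeta,\zeta']$ has target
$\kappa(\zeta)$ and source $\kappa(\zeta')$.
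\item[(A2)] If $\xi\in\bA_h$ and $\kappa(\zeta')=\so(\xi)$, then
$\xi=[h,\zeta,\zeta']$ for some $\zeta$. Indeed, adding elements of $V_h^\perp$
changes the last entry of a representative by an arbitrary element of
$\ker\kappa$.
\item[(A3)] For any $h$ and $\zeta'$, the $\zeta$ with $(h,\zeta,\zeta')\in V$
form a coset of $\fr$, which contains exactly one element of $\fg$. This follows
from $\fd=\fg\oplus\fh$. The same holds with $\zeta$ and $\zeta'$ exchanged.
\end{enumerate}

\section{Dirac Homogeneous Spaces}\label{sec:hom}

\subsection{Preparations}

Let $M$ be an $H$-manifold. The groupoid $V$ acts on $TM\times\fq$ by
\begin{equation}\label{eq:Vaction}
 (h,\zeta,\zeta')\cdot(v,\zeta')
 =\big(T\Phi(\an(h,\zeta,\zeta'),v),\ \zeta\big)=(h_*v+\eta_M,\ \zeta),
\end{equation}
with $\eta$ as in \eqref{eq:V}. We call a partial action $W$ of $\fq$ on $M$
\emph{stable} if $V$ preserves $\widehat W$. Applying $(e,\rho,0)$ to the zero
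section shows that every subbundle preserved by $V$ contains
\[
 \widehat\fr=\{(f(\rho)_M,\rho)\ |\ \rho\in\fr\}.
\]
In particular, $\fr\subset W_m$ for stable $W$.

\begin{prop}\label{prop:Wc}
The stable partial actions $W$ on $M=H/K$ are in bijection with the
$K$-invariant $\beta$-coisotropic subalgebras $\fc\subset\fd$ satisfying
$\fc\cap\fh=\fk$. With $o=eK$, the bijection is
\begin{equation}\label{eq:cW}
 \fc=\{\zeta+\eta\ |\ \zeta\in W_o\cap\fg,\ \eta\in\fh,\
 \an(o,\zeta)+\eta_M(o)=0\}.
\end{equation}
\end{prop}

\begin{proof}
Let $F=\mathrm{id}\times f\colon TM\times\fq\to TM\times\fd$, a morphism of Lie
algebroids. The group $H$ acts diagonally on $TM\times\fd$, preserving the
subbundle $\widehat\fh$ spanned by the sections $\widehat\eta=(\eta_M,\eta)$.
Since $TM\times\fg$ is a complement both to $\widehat\fr$ and to $\widehat\fh$,
the formulas
\[
 X=N\oplus\widehat\fr,\qquad B=N\oplus\widehat\fh,\qquad N\subset TM\times\fg
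\]
match the subbundles $X\supset\widehat\fr$ of $TM\times\fq$ with the subbundles
$B\supset\widehat\fh$ of $TM\times\fd$. We have $X=F^{-1}(B)$ and
$B=F(X)+\widehat\fh$. By \eqref{eq:Vaction},
\[
 F\big((h,\zeta,\zeta')\cdot(v,\zeta')\big)=h\cdot F(v,\zeta')+\widehat\eta ,
\]
and by (A3) all pairs $h,\zeta'$ occur here. So $V$ preserves $X$ if and only if
$H$ preserves $B$.

An invariant $B$ amounts to a $K$-invariant fibre $B_o\supset\widehat\fh_o$. As
$\widehat\fh_o+\fd=T_oM\times\fd$ and $\widehat\fh_o\cap\fd=\fk$, this amounts to
a $K$-invariant subspace $\fc=B_o\cap\fd$ containing $\fk$. Thus
$B=\widehat\fh+\underline\fc$, where $\underline\fc=B\cap(M\times\fd)$ has fibres
$\fc_{ho}=\Ad_h\fc$. It remains to translate the conditions for $X$ to be the
graph $\widehat W$ of a partial action; in that case $B_o\cap\fd$ is
\eqref{eq:cW}.
\begin{enumerate}
\item The intersection $X\cap TM=B\cap TM$ is $H$-invariant, with fibre
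$\{\eta_M(o)\,|\,\eta\in\fc\cap\fh\}$ at $o$. So $X$ is a graph if and only if
$\fc\cap\fh=\fk$.
\item The stabilizers are $X_m\cap\fq=f^{-1}(\fc_m)$. By \eqref{eq:coiso}, they
are coisotropic if and only if $\fc$ is $\beta$-coisotropic.
\item The operators $[\widehat\eta,\cdot\,]$ generate the action of $H$ on
sections, so they preserve $\Gamma(B)$. Hence $B$ is involutive as soon as it is
the sum of $\widehat\fh$ and an involutive subbundle. If $\fc$ is a subalgebra,
then $\underline\fc$ is involutive, hence so are $B$ and $X=F^{-1}(B)$. If $X$ is
involutive, then so is $N=X\cap(TM\times\fg)$, hence so are $B$ and
$\underline\fc$, and $\fc$ is a subalgebra.\qedhere
\end{enumerate}
\end{proof}

\subsection{From Homogeneous Spaces to Partial Actions}

The next proposition is the main step.

\begin{prop}\label{prop:S}
For every Dirac module $(M,\bP,L)$, the set
\[
 S=\big\{\big([h,\zeta,\mm(x)]\circ x,\ \zeta\big)\ \big|\
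 x\in L,\ (h,\zeta,\mm(x))\in V\big\}
\]
is a Dirac structure in $\bP\times\bar\fq$.
\end{prop}

\begin{proof}
1. \emph{$S$ is a Lagrangian subbundle.} Fix $(h,m)\in H\times M$. For
$x\in L_m$, the allowed values of $\zeta$ form a coset $\zeta_0+\fr$ with
$\zeta_0\in\fg$, by (A3). The element $x'=[h,\zeta_0,\mm(x)]\circ x$ has
$\mm(x')=\zeta_0$, and by \eqref{eq:EL} it runs through $L_{hm}$ as $x$ runs
through $L_m$. Since
$(h,\zeta,\mm(x))=(e,\zeta,\zeta_0)\circ(h,\zeta_0,\mm(x))$, the elements of $S$
contributed by $(h,m)$ are
\[
 \big([e,\,\mm(x')+\rho,\,\mm(x')]\circ x',\ \ \mm(x')+\rho\big),
 \qquad x'\in L_{hm},\ \rho\in\fr .
\]
This set depends only on $hm$. Therefore \emph{each pair $(h,m)$ contributes the
whole fibre $S_{hm}$}, and $S$ is the image of a bundle map
$L\times\fr\to\bP\times\bar\fq$. That map is injective: if the second entry
vanishes then $\rho=0$, and then the first entry is $x'$. So $S$ is a subbundle
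of half rank. It is isotropic, because $L$ and $\fg$ are isotropic and
$\la\xi\circ x,\xi\circ x\ra=\la\xi,\xi\ra+\la x,x\ra$.

2. \emph{$S$ is involutive for the module $(\bA,E)$.} In this case $S$ is
\[
 S_\bA=\{([h,\zeta,\zeta'],\zeta)\ |\ (h,\zeta,\zeta')\in V,\ \zeta'\in\fg\}.
\]
Let $\sigma_i=(\zeta_i,\zeta_i')$ be sections of $V$ with $\fg$-valued
$\zeta_i'$. Since $\fg$ is an isotropic subalgebra,
$[\sigma_1,\sigma_2]_V=(\zeta,\zeta')$ is a section of the same kind, and
$\la\dd\sigma_1,\sigma_2\ra=\la\dd\zeta_1,\zeta_2\ra$. The $\an^*$ terms of
\eqref{eq:product} and \eqref{eq:bracket} therefore cancel, leaving
\[
 \Cour{(p\sigma_1,\zeta_1),(p\sigma_2,\zeta_2)}
 =(p[\sigma_1,\sigma_2]_V,\ \zeta)\in\Gamma(S_\bA).
\]

3. \emph{$S$ is involutive in general.} By definition, $S$ is the image of the
product Dirac structure $S_\bA\times L$ under the Courant morphism
\[
 \Act\times\mathrm{id}\colon\ \bA\times\bP\times\bar\fq\ \da\ \bP\times\bar\fq .
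\]
The composable elements of $S_\bA\times L$ form a vector bundle over $H\times M$
by (A3), and by Step 1 it maps onto $S$ fibre by fibre. So any two sections of
$S$ are related to sections of $S_\bA\times L$. Their bracket is then also
related to a section of $S_\bA\times L$, and hence lies in $S$.
\end{proof}

\begin{lem}\label{lem:trans}
A Dirac module over $H/K$ is a Dirac homogeneous space if and only if $S$
projects onto $\bP$.
\end{lem}

\begin{proof}
By (A2), the projection of $S$ is $\bA\circ L$, and it contains $L$. Since $H$
is transitive on $H/K$, the zero section of $\bP/L$ lies in a single orbit of
$\bA/E$. That orbit is $(\bA\circ L)/L$.
\end{proof}

\begin{cor}\label{cor:normal}
Suppose that $S$ projects onto $\bP$, and identify $\bP$ with $\bP_W$ by
Proposition \ref{prop:PW}(b). Then $W$ is stable, and
\begin{equation}\label{eq:normal}
 L_m=\{[m,\zeta]\ |\ \zeta\in W_m\cap\fg\},\quad\
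 \mm[m,\zeta]=\kappa(\zeta),\quad\
 [h,\zeta,\zeta']\circ[m,\zeta']=[hm,\zeta].
\end{equation}
\end{cor}

\begin{proof}
For $x\in L_m$ we have $(x,\mm(x))\in S$. So $L_m$ is contained in the isotropic
space $p(W_m\cap\fg)$, and must equal it. Next let $(y,\zeta')\in S_m$. Then
$\mm(y)=\kappa(\zeta')$ by (A1). For $(h,\zeta,\zeta')\in V$, associativity of the
action gives $([h,\zeta,\zeta']\circ y,\zeta)\in S_{hm}$. Thus $\zeta\in W_{hm}$
and the last formula holds. Applying the anchor to it, and using
$\an(\xi\circ y)=T\Phi(\an(\xi),\an(y))$, shows that $W$ is stable.
\end{proof}

\subsection{From Partial Actions to Homogeneous Spaces}

\begin{prop}\label{prop:exist}
Let $W$ be a stable partial action on an $H$-manifold $M$. The formulas
\eqref{eq:normal} make $\bP=\bP_W$ a Dirac module. Its Dirac structure $S$ is the
graph of the quotient map $p\colon W\to\bP$.
\end{prop}

\begin{proof}
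1. \emph{The moment map and $L$.} From $\fr\subset W_m$ we get
$W_m^\perp\subset\ker\kappa$, so $\mm$ is well defined. We also get
$W_m=(W_m\cap\fg)\oplus\fr$, so the spaces $W_m\cap\fg$ form a subbundle of rank
$\rk W-\dim\fg=\frac12\rk\bP$. On it $\mm\circ p$ is the inclusion, so $p$ is
injective. As $\fg$ is an isotropic subalgebra, $L$ is Lagrangian and, by
\eqref{eq:bracket}, involutive.

2. \emph{The action is well defined and has Lagrangian graph.} The product
$U=W\times V\times W$ is a partial action of
$\fq\oplus\bar\fq\oplus\fq\oplus\bar\fq$ on $M\times H\times M$, with
$\bP_U=\bP\times\bar\bA\times\bar\bP$. Let $Z$ be the graph of $\Phi$, and let
$Y\subset U|_Z$ consist of the elements lying in the Lagrangian subalgebra
\[
 \fl=\{(\zeta,\zeta,\zeta',\zeta')\ |\ \zeta,\zeta'\in\fq\}.
\]
By stability, $Y$ is isomorphic to the vector bundle $V\times_\fq W$, and
$\an(Y)\subset TZ$. The proposed graph of the action is $R=p(Y)$. Its fibres are
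isotropic. By (A2) they project onto the spaces $\bA_h\times_\fg\bP_m$ of
composable pairs, which have dimension $\dim\fg+\rk\bP=\frac12\rk\bP_U$. Hence
$R$ is a Lagrangian subbundle and the projection is bijective, so the action is
well defined and smooth. By (A1) and (A2), the axioms of a groupoid action are
inherited from the action of $V$ on $W$.

3. \emph{The graph is involutive.} Take two sections of $\bP_U$ which restrict
to sections of $R$. Lift them to sections $\sigma,\tau$ of $U$. After adding
sections of $U^\perp$, we may assume that these restrict to sections of $Y$.
Along $Z$ they then take values in $\fl$, and their anchors are tangent to $Z$.
Since $\fl$ is a subalgebra, $[\sigma,\tau]_U$ restricts to a section of $Y$.
Since $\fl$ is isotropic, the form $\la\dd\sigma,\tau\ra$ vanishes on
$TZ\supset\an(R)$, so that $\an^*\la\dd\sigma,\tau\ra$ restricts to a section of
$R^\perp=R$. Now apply \eqref{eq:bracket}.

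4. \emph{The action is a Dirac morphism.} Let $y=[hm,\zeta]\in L_{hm}$, with
$\zeta\in\fg$. If $y=\xi\circ x$ with $\xi\in E_h$, then $\ta(\xi)=\zeta$ and
$x=\xi^{-1}\circ y$. By (A3) exactly one $\xi\in E_h$ has this target, say
$\xi=[h,\zeta,\zeta']$ with $\zeta'\in\fg$. For this $\xi$, the element
$\xi^{-1}\circ y=[m,\zeta']$ does lie in $L_m$.

Finally, \eqref{eq:normal} shows that $S$ is contained in the graph of $p$. Both
have rank $\rk L+\dim\fr$, so they are equal.
\end{proof}

\subsection{The Classification}

\begin{thm}\label{thm:main}
Let $(H,\bA,E)$ be the Dirac Lie group with $H$-equivariant Dirac Manin triple
$(\fd,\fg,\fh)_\beta$, and let $K\subset H$ be a closed subgroup. The assignment
\begin{equation}\label{eq:c}
 (\bP,L)\ \longmapsto\
 \fc=\{\mm(x)+\eta\ |\ x\in L_{eK},\ \eta\in\fh,\ \an(x)=\eta\bmod\fk\}
\end{equation}
is a bijection from the isomorphism classes of Dirac homogeneous spaces over
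$H/K$ to the $K$-invariant $\beta$-coisotropic subalgebras $\fc\subset\fd$ with
$\fc\cap\fh=\fk$. Between two spaces with the same $\fc$ there is exactly one
isomorphism.
\end{thm}

\begin{proof}
By Lemma \ref{lem:trans} and Corollary \ref{cor:normal}, a Dirac homogeneous
space determines a stable partial action $W$, and is isomorphic to $\bP_W$ with
the structure \eqref{eq:normal}. An isomorphism $\phi\colon\bP\to\bP'$ of Dirac
homogeneous spaces carries $S$ to $S'$. It therefore forces $W=W'$ as partial
actions, and it is determined by $\phi\circ p=p'$. By Proposition
\ref{prop:exist} and Lemma \ref{lem:trans}, every stable $W$ occurs. So the
isomorphism classes correspond to the stable partial actions, and Proposition
\ref{prop:Wc} matches these with the subalgebras $\fc$. Formula \eqref{eq:cW}
becomes \eqref{eq:c} by \eqref{eq:normal}, since $\eta_M(o)=-\eta\bmod\fk$ in
$T_oM=\fh/\fk$.
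\end{proof}

The subalgebra \eqref{eq:c} is the one that Robinson obtains from the pullback
of $L$ to $H$, so the bijection is the same as in \cite{Rob}. Its inverse can be
read off from $\widehat W=F^{-1}(\widehat\fh+\underline\fc)$. At $m=hK$,
\[
 \bP_m=W_m/W_m^\perp,\qquad W_m=f^{-1}(\fh+\Ad_h\fc),
\]
and $\an[m,\zeta]=\eta_M(m)$ for any $\eta\in\fh$ with
$f(\zeta)\in\eta+\Ad_h\fc$. The rest of the structure is given by
\eqref{eq:bracket} and \eqref{eq:normal}. In particular
$\rk\bP=2\dim(\fc/\fk)$.

\subsection{Examples}

\begin{example}[Action Courant algebroids]
If $\fc+\fh=\fd$, then $W=M\times\fq$ is an ordinary Lie algebra action, and
$(\bP,L)=(M\times\fq,M\times\fg)$ is the action Courant algebroid of
\cite{LM09}, with the Dirac structure defined by $\fg$. For $K=\{e\}$ and
$\fc=\fg$ this is $(\bA,E)$ acting on itself.
\end{example}

\begin{example}[Poisson homogeneous spaces]
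For a Poisson Lie group, $\beta$ is non-degenerate and $\dim\fd=2\dim\fh$. A
Poisson homogeneous space has $\bP=\bT(H/K)$, so the rank formula gives
$\dim\fc=\dim\fh$. The coisotropic subalgebra $\fc$ is then Lagrangian, and
\eqref{eq:c} is the subalgebra of Drinfeld \cite{Dr93}.
\end{example}

\subsection{General Dirac Actions}

Transitivity of $H$ on $M$ entered only in Proposition \ref{prop:Wc} and Lemma
\ref{lem:trans}. The remainder of the proof of Theorem \ref{thm:main} therefore
gives the following.

\begin{cor}
Over any $H$-manifold $M$, the isomorphism classes of Dirac modules with
$\bA\circ L=\bP$ are in bijection with the stable partial actions of $\fq$ on
$M$.
\end{cor}

If $\bA\circ L\neq\bP$, then $S$ is still a Dirac structure, but it no longer
presents $\bP$ as a quotient. Over $H/K$ such modules are covered by
Meinrenken's more general classification \cite[Theorem D]{Mein}, which we do not
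reprove.

\end{document}
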